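\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{\textbf{Theorem}}[section]
\newtheorem{lemma}[thm]{\textbf{Lemma}}
\newtheorem{prop}[thm]{\textbf{Proposition}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title{Infinitely many frozen planet orbits in helium\\ and heavier atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count periodic motions of $n\geq2$ electrons on a ray issuing from a nucleus of charge $Z>n-1$. At every negative energy and for every large $k$ there is a prime symmetric orbit with exactly $k$ collisions. Unless $Z$ lies in a bounded discrete set, there are exponentially many. For helium the number with at most $k$ collisions grows at least quadratically. The symmetric orbits with a single collision have algebraic count $(-1)^{n-1}$, but for large $Z$ their number is at least exponential in $n$.
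\end{abstract}
\tableofcontents

\section{Introduction}

A {\em frozen planet orbit} is a periodic motion of a classical atom in which all electrons stay on one ray. The innermost electron keeps bouncing off the nucleus, and its repulsion holds the others up. In helium such an orbit was discovered numerically and is used in semiclassical quantization~\cite{TRR,WRT}. We number the electrons from the inside, $0\leq q_1<q_2<\dots<q_n$. For nuclear charge $Z$ the equations are
\begin{equation}\label{eq:atom}
 \ddot q_i=-\frac{Z}{q_i^2}+\sum_{j<i}\frac1{(q_i-q_j)^2}-\sum_{j>i}\frac1{(q_j-q_i)^2},
\end{equation}
with the collisions $q_1=0$ regularized. Helium is the case $n=Z=2$. An orbit is {\em prime} if it is taken with its minimal period, {\em symmetric} if it is even about some time, and {\em simple} if it has one collision per period. Orbits are counted up to time shift.
\smallskip

{\bf Existence. }
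Cieliebak, Frauenfelder and Volkov~\cite{CFV} proved that helium has a symmetric simple frozen planet orbit at every negative energy, and showed in~\cite{CFV2} that the integral count of these orbits is one. Zhao~\cite{zhao} recovered both facts by shooting and obtained further collinear orbits of helium by the same method. Baranzini, Canneori and Terracini~\cite{BCT,BCT2} extended the existence theorem to more general potentials and to $n$ electrons with $Z>n-1$. This range is optimal: if $Z\leq n-1$, then $\ddot q_n>0$ between collisions and no orbit is periodic.
\smallskip

{\bf Many collisions. }
These existence theorems provide one orbit. We ask how many there are. Let $\NN(k)\in\{0,1,\dots,\infty\}$ be the number of prime symmetric frozen planet orbits of energy $E<0$ with exactly $k$ collisions. By scaling it does not depend on $E$. We prove (see Section~\ref{sec:many})
\smallskip

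\textbf{Theorem\,A: }
{\em There is a bounded set $\EE\subset(1,\infty)$, with no accumulation point except possibly $1$, such that the following holds for all $n\geq2$ and $Z>n-1$, with some $c=c(n,Z)>0$.

(a) $\NN(k)\geq1$ for $k=1$ and for every sufficiently large $k$.

(b) If $Z\notin\EE$, then $\NN(k)\geq e^{ck}$ for every sufficiently large $k$.

(c) If $n=2$, in particular for helium, then $\NN(1)+\dots+\NN(k)\geq ck^2$ for all $k$.}
\smallskip

Thus every atom which has one frozen planet orbit has infinitely many on each negative energy level. In particular, they are not all covers of simple ones, as a remark in~\cite[Section~6]{CFV} suggests. Part (b) leaves out finitely many charges if $n\geq3$, and none if $n$ is large. For infinite families in related problems see Ye~\cite{ye}, who treats mean interaction with electrons on opposite sides, and Hu, Liu, Ou, Qiao and Salom\~ao~\cite{HLOQS}, who treat the isosceles three-body problem.
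\smallskip

{\bf Simple orbits. }
The proof of Theorem\,A needs more than the existence of a simple orbit. We extend the count of~\cite{CFV2,zhao} to all atoms (see Theorem~\ref{thm:degree}):
\smallskip

\textbf{Theorem\,B: }
{\em For $Z>n-1$ the symmetric simple orbits of a given period form a compact set, and the shooting map detecting them has degree $(-1)^{n-1}$.}
\smallskip

One might expect that this count comes from a unique orbit. For heavy atoms this is far from true (see Section~\ref{sec:nonunique}):
\smallskip

\textbf{Theorem\,C: }
{\em There is $n_0$ such that for every $n\geq n_0$ and all sufficiently large $Z$, depending on $n$,}
$$
 \NN(1)\geq\Bigl(\frac{1+\sqrt5}2\Bigr)^{n-n_0}.
$$

{\bf Method. }
In the orbits of Theorem\,A\,(a),(b) the first electron stays close to the nucleus and screens one unit of its charge. The others follow a simple orbit of the atom with $n-1$ electrons and charge $Z-1$. The collision in that orbit is replaced by a two-electron solution which is parabolic in both time directions. The set $\EE$ consists of the charges for which the incoming and outgoing parabolic solutions coincide.

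Producing orbits from such solutions is the idea of Alekseev and Moser for the Sitnikov problem~\cite{alekseev,moser}, and the use of topological instead of transverse crossings is as in Burns and Weiss~\cite{BW}. The main work is to find the parabolic solution for every $Z>1$, without a small parameter. The orbits of Theorem\,C come from near-collisions of three electrons.

We do not obtain exponential growth for all charges. In particular, the following remains open.
\smallskip

\textbf{Question\,1: }
Is $\EE$ empty? Does it contain $Z=2$?
\smallskip

\textbf{Question\,2: }
Does the conclusion of Theorem\,C hold for neutral atoms?

\section{Simple frozen planet orbits}\label{sec:simple}

In this section we prove Theorem\,B. We allow $n=1$, which is the Kepler problem.

\subsection{Regularization and symmetries}

The energy is $E=\frac12|\dot q|^2-U$ with $U=\sum_iZ/q_i-\sum_{i<j}1/(q_j-q_i)$. The scaling $q\mapsto\lambda^2q(\lambda^{-3}t)$ preserves solutions and multiplies $E$ by $\lambda^{-2}$. Put
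$$
 q_1=z^2,\qquad w=z\dot q_1,\qquad e=\tfrac12\dot q_1^2-Z/q_1,\qquad \Gamma=-\sum_{j\geq2}(q_j-q_1)^{-2}.
$$
In the Levi-Civita time $d\sigma=dt/z^2$ we have
\begin{equation}\label{eq:LC}
 z'=\tfrac12w,\qquad w'=ez+z^3\Gamma,\qquad e'=zw\Gamma,\qquad \tfrac12w^2-ez^2=Z,
\end{equation}
and the other equations are multiplied by $z^2$. This is an analytic system in which collisions are transverse zeroes of $z$. A collision state is given by $e$ and $(q_i,\dot q_i)_{i\geq2}$. Continuous dependence on data and parameters always refers to these coordinates.

Between collisions $q_1$ is strictly concave. We call the collisions and the maxima of $q_1$ {\em events}. They alternate, and their times depend continuously on the data.

A state is {\em symmetric} if $\dot q_2=\dots=\dot q_n=0$ and it is either a collision or a {\em rest state}, meaning $\dot q=0$. A solution is even about a time if and only if its state at that time is symmetric. So a solution which is in a symmetric state at two different times is periodic, and a prime symmetric orbit contains exactly two symmetric states. Finally,
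\begin{equation}\label{eq:virial}
 \tfrac d{dt}(q\cdot\dot q)=|\dot q|^2-U=\tfrac12|\dot q|^2+E,
\end{equation}
and $q\cdot\dot q$ is continuous at collisions. Hence periodic orbits have $E<0$.

\begin{lemma}\label{lem:fall}
A solution with $q_1(0)>0$ and $\dot q_1(0)\leq0$ reaches a collision state at a finite time $t_*$, and $q_1(t)^3\geq\frac Z2(t_*-t)^2$ on $[0,t_*]$.
\end{lemma}

{\bf Proof: }
While $q_1$ is bounded below, the energy bounds all velocities and inverse distances. Since $\ddot q_1\leq-Z/q_1^2$, the function $q_1$ decreases to $0$ at a finite time $t_*$. Integrating $\ddot q_1\leq-Z/q_1(t)^2$ twice over $[t,t_*]$ gives the inequality. Hence $|\dot q|^2\leq C/q_1$ makes $|\dot q|$ integrable, and the positions converge.

Suppose that exactly $m\geq2$ of them tend to $0$. Then $r=q_m-q_1\to0$ and $\ddot r\geq2r^{-2}-C\geq r^{-2}$ near $t_*$. So $r$ is convex and decreasing there, and $\frac12\dot r^2+1/r$ is nonincreasing. This contradicts $r\to0$.

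Thus $\Gamma$ is bounded and $e$ converges, because $\dot e=\dot q_1\Gamma$. Now the energy bounds the remaining velocities and inverse distances, so these velocities converge as well.
\hfill$\square$

\subsection{The shooting map}

Symmetric collision states are parametrized by $(e,a_2,\dots,a_n)$, where the $a_i=q_i(0)$ satisfy $0<a_2<\dots<a_n$. Let $\Omega_{n,Z}\subset\R^n$ be the open set of those whose solution exists on $[0,1]$ with $q_1>0$ on $(0,1]$. The zeroes of
$$
 F_{n,Z}:\Omega_{n,Z}\to\R^n,\qquad (e,a_2,\dots,a_n)\mapsto\dot q(1)
$$
are the symmetric simple orbits of period $2$.

\begin{thm}\label{thm:degree}
For $Z>n-1$ the zero set of $F_{n,Z}$ is compact and $\deg F_{n,Z}=(-1)^{n-1}$.
\end{thm}

\begin{lemma}\label{lem:compact}
Let $n\geq2$ and consider zeroes of $F_{n,Z_\nu}$ with $Z_\nu\to Z\geq n-1$. If $Z>n-1$, a subsequence converges to a zero of $F_{n,Z}$. If $Z=n-1$, then along a subsequence $a_n\to\infty$ and $(e,a_2,\dots,a_{n-1})$ converges to a zero of $F_{n-1,n-1}$.
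\end{lemma}

{\bf Proof: }
Lemma~\ref{lem:fall} in reversed time gives $q_1(t)^3\geq Z_\nu t^2/2$. By~\eqref{eq:virial},
$$
 \int_0^1|\dot q|^2dt=\int_0^1U\,dt\leq nZ_\nu\int_0^1\frac{dt}{q_1}\leq C.
$$
So each $q_i$ has bounded oscillation, and $q_1(1)$ is bounded above and away from $0$. Since $U(q(1))=-E>0$, the distances between electrons at time $1$ are bounded below.

Pass to a subsequence along which $q_i(1)$ converges for $i\leq m$ and tends to infinity for $i>m$. If $m<n$, adding the equations with $i>m$ gives
$$
 0=\int_0^1\sum_{i>m}\frac{m-Z_\nu+o(1)}{q_i^2}\,dt.
$$
Hence $m\geq Z$, that is $m=n-1=Z$.

In either case the first $m$ electrons converge at time $1$ to a rest state of the $m$-electron atom. By Lemma~\ref{lem:fall} and continuous dependence, their collision data converge to a zero of $F_{m,Z}$. If $Z=n-1$, then $m=n$ is impossible because there is no periodic orbit.
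\hfill$\square$
\medskip

{\bf Proof of Theorem~\ref{thm:degree}: }
For $n=1$ the time of the first maximum increases strictly from $0$ to $\infty$ as $e$ runs through $(-\infty,0)$. So $F_{1,Z}$ has a single zero, where it passes from negative to positive values.

Let $n\geq2$. By Lemma~\ref{lem:compact} the degree is defined and independent of $Z>n-1$. Choose an open set $\UU\Subset\Omega_{n-1,n-1}$ containing the zeroes of $F_{n-1,n-1}$. As $a_n\to\infty$ and $Z\to n-1$, the first $n-1$ components of $F_{n,Z}$ converge to $F_{n-1,n-1}$ uniformly on $\ol\UU$. The last component is
$$
 \int_0^1\Bigl(-\frac Z{q_n^2}+\sum_{j<n}\frac1{(q_n-q_j)^2}\Bigr)dt,
$$
which is positive for $Z=n-1$.

Fix a large $A$ and then $Z>n-1$ close to $n-1$. The last component is positive on $\ol\UU\times\{A\}$, and it is negative on $\ol\UU\times[A',\infty)$ for large $A'$. By Lemma~\ref{lem:compact} all zeroes lie in $\UU\times(A,A')$. On the boundary of this set the linear homotopy from $F_{n,Z}$ to $(F_{n-1,n-1},\frac{A+A'}2-a_n)$ has no zero. So $\deg F_{n,Z}=-\deg F_{n-1,n-1}$.
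\hfill$\square$

\section{Parabolic solutions for two electrons}\label{sec:two}

In this section $n=2$ and $Z>1$. We write $x=q_1$, $y=q_2$ and $r=y-x$.

\subsection{The return map}

If $E\leq0$, every collision is followed by another one. Otherwise Lemma~\ref{lem:fall} gives $\dot x>0$ forever, so $x\to\infty$. As $\ddot r\geq2/r^2$, eventually $\dot r\geq c>0$, which forces $E>0$.

Unless stated otherwise we fix $E=-1$. The collision states then form the half-plane $\Sigma=\{(y,p)\mid y>0\}$ with $p=\dot y$. The return map $P:\Sigma\to\Sigma$ is an analytic diffeomorphism, and $P^{-1}=RPR$ for $R(y,p)=(y,-p)$. The symmetric collision states form the line $\ell=\{p=0\}$.

Put $h=\frac12\dot y^2-(Z-1)/y$. Then
\begin{equation}\label{eq:energy}
 E=e+h+\frac x{yr},\qquad \dot h=\dot y\,(r^{-2}-y^{-2}).
\end{equation}
Choose $L$ large, locally uniformly in $Z$. In the region $y\geq L$ we get $e\leq-3/4$, and therefore
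\begin{equation}\label{eq:far}
 x\leq2Z,\qquad -\frac Z{y^2}\leq\ddot y\leq-\frac{Z-1}{2y^2},\qquad 0\leq\frac{dh}{dy}\leq\frac C{y^3}.
\end{equation}
There $\ddot x\leq-1/(4Z)$, so every time interval longer than $8Z$ contains a collision.

A point of $\Sigma^+=\{y>2L,\ p\geq0\}$ is {\em returning} if $\dot y$ vanishes at some time $t\geq0$. Otherwise $y\to\infty$ and $h$ increases to a limit $h_\infty\geq0$. The point is then {\em parabolic} if $h_\infty=0$ and {\em hyperbolic} if $h_\infty>0$. Being returning and being hyperbolic are open conditions.

A solution {\em escapes} if one of its collisions is parabolic or hyperbolic. Since $\ddot y\geq-Z/y^2$, a solution with $\sqrt y\,\dot y>\sqrt{2Z}$ at some time escapes hyperbolically. (It exists for all later times: if $\dot y$ is large, then $x<y/2$ by~\eqref{eq:energy}, so $\ddot y$ is bounded.)

\begin{lemma}\label{lem:return}
The solution through a returning point has a collision with $y<2L$ and $p<0$ before $y$ drops to $L$. On compact sets of returning points this happens within a bounded number of collisions.
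\end{lemma}

{\bf Proof: }
On the way down $h<0$, so $|\dot y|\leq\sqrt{2Z/L}$. For large $L$ the descent from $2L$ to $L$ thus takes longer than $8Z$. The bound follows from continuous dependence.
\hfill$\square$
\medskip

The next lemma is a version of McGehee's stable manifold theorem~\cite{mcgehee}. We prove it in Appendix~\ref{app:parabolic}.

\begin{lemma}\label{lem:psi}
For $L$ large, the parabolic points form a graph $W_{loc}=\{p=\psi(y)\}$ over $y>2L$, and $\psi>0$ is analytic in $(y,Z)$.
\end{lemma}

Hence $g=p-\psi(y)$ is negative at returning points and positive at hyperbolic points. The set $W=\bigcup_{j\geq0}P^{-j}W_{loc}$ is an injectively immersed analytic line on which $P$ has no fixed point. It corresponds to the solutions which are parabolic in the future, and $RW$ corresponds to those parabolic in the past.

\subsection{A monotone quantity}

To show that $W$ crosses $\ell$ we use the scale invariant variables
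$$
 \kappa=x/y,\qquad M=y^{3/2}\dot\kappa,\qquad V=y^{1/2}\dot y,\qquad d\vartheta=y^{-3/2}dt.
$$
They satisfy
$$
 \kappa_\vartheta=M,\qquad M_\vartheta=-\Phi-\tfrac12VM,\qquad V_\vartheta=\tfrac12V^2-f,
$$
where
$$
 f(\kappa)=Z-\frac1{(1-\kappa)^2},\qquad \Phi(\kappa)=Z(\kappa^{-2}-\kappa)+\frac{1+\kappa}{(1-\kappa)^2}>0.
$$
So between two collisions $\kappa$ has exactly one critical point. We call it the {\em apex} and denote the value there by $\kappa_0$. An apex is a rest state if and only if $V=0$ there.

From the apex to the next collision we use $\kappa$ as the independent variable. Then $Y=M^2$ and $X=V|M|$ satisfy
\begin{equation}\label{eq:XY}
 Y'=X-2\Phi,\qquad X'=f-\Phi X/Y,\qquad 0<\kappa<\kappa_0.
\end{equation}
At a collision put $S=\frac12V^2-Ey$. Collision states with $E\leq0$, modulo scaling, are parametrized by the pairs $(S,V)$ with $S\geq\frac12V^2$. The map $P$ extends continuously to this closed region, whose interior is $\Sigma$. The identity $Y-2Z/\kappa=2ye-2x\dot x\dot y+y\kappa^2\dot y^2$ shows that $Y-2Z/\kappa$ is smooth in the regularized coordinates, with
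\begin{equation}\label{eq:S}
 Y-2Z/\kappa\to2(Z-1-S)\qquad\text{as }\kappa\to0.
\end{equation}

\begin{lemma}\label{lem:monotone}
Suppose that $V\geq0$ at an apex and at the next collision. Then $V>0$ in between. If $V>0$ at the apex, then $S$ is larger at the next collision than at the previous one.
\end{lemma}

{\bf Proof: }
After the apex $\ddot y=-f(\kappa)/y^2$ changes sign at most once, from positive to negative. This gives the first claim (compare~\cite[Lemma~2.1]{frauenfelder}).

Let $(X_+,Y_+)$ be the solution of~\eqref{eq:XY} after the apex, and let $(X_-,Y_-)$ be the one given by the part before the apex in reversed time. Near $\kappa_0$ we have $X_-<0<X_+$. The difference $Y_--Y_+$ vanishes at $\kappa_0$ and has derivative $X_--X_+$. So it is positive and grows with decreasing $\kappa$, as long as $X_+>X_-$.

At a largest $\kappa<\kappa_0$ with $X_+=X_-$ we would have
$$
 (X_+-X_-)'=-\Phi X_+(1/Y_+-1/Y_-)<0,
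$$
although $X_+-X_-$ is positive to the right. Hence $X_+>X_-$ throughout, and $Y_--Y_+$ has a positive limit at $\kappa=0$. Now apply~\eqref{eq:S}.
\hfill$\square$

\begin{lemma}\label{lem:rotate}
Let $\xi_0\in\ell$ be the collision of a symmetric simple orbit. Then no point $\xi\neq\xi_0$ near $\xi_0$ satisfies $V(P^j\xi)\geq0$ for all $j\geq0$.
\end{lemma}

{\bf Proof: }
\textbf{Step\,1. }Consider the orbit from its rest state to its collision. There $V>0$ by Lemma~\ref{lem:monotone}. Put $\zeta=X/Y=-V/M$. We claim that $f+\Phi\zeta>0$. We have
$$
 |M|(f+\Phi\zeta)=y^{5/2}\bigl(\dot y\,|\ddot x|-|\dot x|\,\ddot y\bigr),
$$
so the claim is clear where $\ddot y\leq0$. On the initial interval where $\ddot y>0$, the ratio
$$
 \frac{\ddot y}{|\ddot x|}=\frac{1-Z(1-\kappa)^2}{1+Z(1-\kappa)^2\kappa^{-2}}
$$
decreases in time. So it is smaller than $\dot y/|\dot x|$, which is a weighted mean of its past values. The claim follows.

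\textbf{Step\,2. }Let $\Pi$ map a collision, with coordinates $(-S,V)$, to the preceding apex, with coordinates $(\kappa_0,V)$. Write $D\Pi(\xi_0)=(a_{ij})$. Denote variations at fixed $\kappa$ by $\delta$, and put
$$
 \Theta=\frac{\delta X}{\sqrt Y}=\delta V+\frac{V\delta Y}{2Y},\qquad \Xi=\sqrt Y\,\delta\zeta=\delta V-\frac{V\delta Y}{2Y}.
$$
From~\eqref{eq:XY} and $\zeta'=(f+\Phi\zeta)/Y-\zeta^2$ we get
$$
 \delta Y'=\sqrt Y\,\Theta,\qquad
 \Theta'=-\frac\zeta2\Theta+\frac{\Phi V}{Y^2}\delta Y,\qquad
 \Xi'=-\frac{3\zeta}2\Xi-\frac{f+\Phi\zeta}{Y^{3/2}}\delta Y.
$$
The coefficients are integrable at $\kappa=0$. By~\eqref{eq:S}, the initial values there are $\delta Y=-2\delta S$ and $\Theta=\Xi=\delta V$.

At the other end $\zeta$ is a smooth even function of $\vartheta$, measured from the apex. If hats denote variations at fixed $\vartheta$, then $\hat M=0$ at the apex, and
$$
 \delta Y=2M\hat M+(2\Phi-X)\hat\kappa,\qquad \Xi=\hat V+\zeta\hat M+\zeta_\vartheta\hat\kappa.
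$$
So $(\delta Y/2\Phi,\Xi)$ tends to the variation of $(\kappa_0,V)$ at the apex.

The system for $(\delta Y,\Theta)$ has positive off-diagonal coefficients and bounded trace. Therefore $a_{11}>0$, $a_{12}>0$ and $\Delta=\det(a_{ij})>0$. The equation for $\Xi$ and Step\,1 then give $a_{21}<0$.

\textbf{Step\,3. }By reversibility $P=\Pi^{-1}R\,\Pi R$, where $R$ changes the sign of $V$. So $DP(\xi_0)$ has determinant $1$, trace $\tau=2+4a_{12}a_{21}/\Delta<2$, and lower left entry $-2a_{11}a_{21}/\Delta\neq0$.

If the lemma failed, a limit of normalized differences $\xi-\xi_0$ would be a vector $\eta\neq0$ with $c_j=dV(DP(\xi_0)^j\eta)\geq0$ for all $j\geq0$. Now $c_{j+1}-2c_j+c_{j-1}=(\tau-2)c_j$. A nonnegative concave sequence is nondecreasing, so this forces all $c_j$ to vanish. But $c_0=c_1=0$ implies $\eta=0$.
\hfill$\square$

\subsection{A symmetric parabolic solution}

\begin{prop}\label{prop:homoclinic}
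For every $Z>1$ there are $\xi_*=(s_*,0)\in\ell$ and $N_1$ such that $P^{N_1}\xi_*\in W_{loc}$ and, for each $N\geq N_1$, the function $s\mapsto g(P^N(s,0))$ changes sign at $s_*$.
\end{prop}

{\bf Proof: }
Call a collision state with $E\leq0$ {\em outgoing} if $V\geq0$ there and at all later apexes and collisions. This is a closed condition. Along an outgoing orbit $S$ is nondecreasing, by Lemma~\ref{lem:monotone} and by symmetry in the case of a rest state.

Suppose that $S$ stays bounded. Then an $\omega$-limit point $\xi_0$ is outgoing and has $S(P\xi_0)=S(\xi_0)$. So its first apex is a rest state and $P\xi_0=R\xi_0$. As $V\geq0$ at both points, $\xi_0$ belongs to a symmetric simple orbit. In particular $E<0$.

Suppose instead that $S\to\infty$ and $E=-1$. Then either $V>\sqrt{2Z}$ at some collision, or $y\to\infty$. The solution escapes in both cases, in the second one by Lemma~\ref{lem:return}.

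The point $(s,0)\in\ell$ has $(S,V)=(s,0)$, and $s=0$ corresponds to $E=0$. For $s=0$, equation~\eqref{eq:virial} gives $q\cdot\dot q>0$ for $t>0$, so $V>0$ at all later apexes and collisions. By the above, $S=\frac12V^2\to\infty$. Hence $V>\sqrt{2Z}$ at some collision, and $(s,0)$ escapes for all small $s>0$.

Let $(0,s_*)$ be the maximal interval of escaping points. It is bounded by Theorem~\ref{thm:degree}. For $s<s_*$ the solution is not periodic, so $V\neq0$ at all later apexes and collisions. By continuity from $s=0$ these values are positive. Thus $(s,0)$ is outgoing for all $s\leq s_*$.

If $(s_*,0)$ did not escape, its orbit would accumulate at a point $\xi_0$ as above. Then the orbits of points $(s,0)$ with $s<s_*$ would come arbitrarily close to $\xi_0$, contradicting Lemma~\ref{lem:rotate}. So some $P^{N_1}(s_*,0)\in\Sigma^+$ is not returning.

For $N\geq N_1$ the function $g(P^N(s,0))$ is analytic near $s_*$. It is nonnegative to the left of $s_*$, by Lemma~\ref{lem:return}. By maximality it is negative at points arbitrarily close to the right. So it has an isolated zero at $s_*$ and changes sign there.
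\hfill$\square$

\subsection{The exceptional charges}

Let $\EE$ be the set of $Z>1$ for which $W$ and $RW$ have an arc in common. Put $N_0=N_1+1$ and $G=g\circ P^{N_0}$. Near $\xi_*$ the sets $\{G=0\}$ and $\{G\circ R=0\}$ are regular analytic arcs of $W$ and $RW$.

\begin{prop}\label{prop:exceptional}
(a) If $Z\in\EE$, then $W=RW$ as immersed curves.

(b) If $Z\notin\EE$, then $G$ changes sign at $\xi_*$ along the arc $\{G\circ R=0\}$.

(c) The set $\EE$ is bounded and has no accumulation point in $(1,\infty)$.
\end{prop}

{\bf Proof: }
(a) Suppose that a maximal common arc has an endpoint in $W$. By the identity theorem it cannot have a corresponding endpoint in $RW$. So one end of $RW$ converges to a point of $W$. Since $P$ preserves each end of $RW$, this point is fixed, which is impossible. Thus the common arc is all of $W$, and likewise all of $RW$.

(b) Suppose first that $\partial_yG(\xi_*)\neq0$. Up to a nonvanishing factor, $G=y-\eta(p)$. On the reflected arc this equals $\eta(-p)-\eta(p)$, which is odd, analytic and not identically zero. If $\partial_yG(\xi_*)=0$, then $G=p-\eta(y)$ up to such a factor, and $\eta$ changes sign by Proposition~\ref{prop:homoclinic}. On the reflected arc this equals $-2\eta(y)$.

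(c) Fix $Z_*$ with its point $\xi_*$, and let $Z$ vary near $Z_*$. The function $G_Z$ is analytic in $(\xi,Z)$ and still changes sign on $\ell$ near $\xi_*$. So the two arcs still meet. Parametrize $\{G_Z=0\}$ analytically by $\gamma_Z(u)$. By (a), $Z\in\EE$ if and only if $G_Z(R\gamma_Z(u))=0$ for all $u$.

Thus $\EE$ is locally the common zero set of a family of analytic functions of $Z$. It is therefore either all of $(1,\infty)$ or without accumulation points there. In Appendix~\ref{app:large} we show that $W\neq RW$ for all large $Z$.
\hfill$\square$

\section{Orbits with many collisions}\label{sec:many}

In this section we prove Theorem\,A. The case $k=1$ follows from Theorem~\ref{thm:degree}. Fix $n\geq2$ and $Z>n-1$. The symbols $P,g,\psi,h$ keep their meaning for the first two electrons.

\subsection{Excursions of the second electron}

Along $W_{loc}$ the map $P$ increases $y$, and $P^{-N_1}\xi_*=RP^{N_1}\xi_*$ lies on $RW_{loc}$. By Propositions~\ref{prop:homoclinic} and~\ref{prop:exceptional} we can therefore choose $2L<y_1<y_2$, a closed disc $\OO\subset\{y>y_2,\ p>0\}$ around $P^{N_0}\xi_*$, numbers $s_-<s_+$, and $\delta>0$ with the following properties.
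\begin{itemize}
\item $P^{N_0}$ maps $[s_-,s_+]\times\{0\}$ into the interior of $\OO$, with $g>\delta$ at one endpoint and $g<-\delta$ at the other.
\item If $Z\notin\EE$, the same holds for the image of the arc $I=\{(y,-\psi(y))\mid y_1\leq y\leq y_2\}$ under $P^N$, where $N=N_0+N_1$.
\end{itemize}
For a sequence $\xi_0,\xi_1,\dots$ in $\Sigma$ put $\mu_m=\min_{0\leq i\leq m}y(\xi_i)$.

\begin{lemma}\label{lem:excursion}
Let $Z\notin\EE$. There are integers $m_1<m_2$ and $\eps>0$ such that the following holds for $m\in\{m_1,m_2\}$, whenever $\xi_0\in\OO$ and $|\xi_{i+1}-P\xi_i|\leq\eps$ for $i<m_2+N$.

(i) If $g(\xi_0)\geq\delta$, then $\mu_m>y_2$. If $g(\xi_0)\leq-\delta$, then $\mu_m<y_1$.

(ii) If $y_1\leq\mu_m\leq y_2$, then $\xi_{m+N}$ lies in the interior of $\OO$. If $\mu_m=y_1$ or $\mu_m=y_2$, then $|g(\xi_{m+N})|>\delta$, with the sign of $g\circ P^N$ at the corresponding endpoint of $I$.

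(iii) If $\mu_{m_1}\leq y_2$, then $\mu_{m_2}<y_1$.
\end{lemma}

{\bf Proof: }
The hypotheses are closed and the conclusions are open. So by compactness it suffices to treat true orbits. For large $m$, part (i) follows from Lemma~\ref{lem:return}.

In (ii) the point $\xi_0$ is returning. By Lemma~\ref{lem:return}, $y$ has not yet dropped to $L$ at the $m$-th collision. By concavity of $y$ we get $y(\xi_m)=\mu_m$ and $p(\xi_m)<0$. Thus $R\xi_m$ is a returning point whose next $m$ iterates have $y\geq y_1$. By Lemma~\ref{lem:return} again, $g(R\xi_m)\to0$ uniformly as $m\to\infty$. So $\xi_m$ is close to the point of $I$ over $\mu_m$, and (ii) holds for all large $m$.

Fix such an $m_1$. The points of $\OO$ with $\mu_{m_1}\leq y_2$ form a compact set of returning points. Hence (iii) holds for large $m_2$.
\hfill$\square$

\subsection{The parameter space}

Let $F=F_{n-1,Z-1}$, with variables $(\bar e,a)$ where $a=(a_3,\dots,a_n)$. Choose an open set $\UU\Subset\Omega_{n-1,Z-1}$ containing its zeroes. Choose $C_0$ and an open set $A\Subset\{0<a_3<\dots<a_n\}$ with $\ol\UU\subset(-C_0,C_0)\times A$. If $n=2$, then $A$ is a point. Put $D=[s_-,s_+]\times\ol A$.

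The Kepler period for charge $Z$ and energy $-1$ is $\pi Z/\sqrt2$. Given $k$, we define $\Lambda$ by
$$
 \Lambda^{3/2}=\frac k2\cdot\frac{\pi Z}{\sqrt2}.
$$
Let $H_2$ be the energy of the first two electrons alone. To $(s,a)\in D$ we assign the solution of~\eqref{eq:atom} starting in the symmetric collision state with
$$
 q_2=s,\qquad q_i=\Lambda a_i\quad(i\geq3),\qquad H_2=-1.
$$
Its total energy is $-1+O(1/\Lambda)$. We write $\xi_j=(q_2,\dot q_2)$ at its $j$-th collision.

A {\em crossing function} is a continuous map $\phi:D\to[-1,1]$ which equals $1$ on one of the faces $\{s=s_\pm\}$ and $-1$ on the other. Its {\em core} $K(\phi)$ is the closure of $\{|\phi|<1\}$.

Let $\chi:K(\phi)\to\R$ be continuous, with $\chi\geq1$ where $\phi=1$ and $\chi\leq-1$ where $\phi=-1$. Truncating $\chi$ at $\pm1$ and extending by $\phi$ gives a crossing function $\phi'$. It satisfies $K(\phi')\subset K(\phi)$, and $\phi'=\chi$ on $K(\phi')$. We call this {\em refining $\phi$ by $\chi$}. Since $-\phi$ is also a crossing function, the two signs may be interchanged.

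In what follows $\mathbf m$ is a word of length $l$ in the letters $m_1,m_2$. If $Z\in\EE$, only the empty word is allowed.

\begin{lemma}\label{lem:words}
There is $c>0$ such that for large $k$ and $l\leq ck$ there are crossing functions $\phi_{\mathbf m}$ and indices $j=j(\mathbf m)=O(l+1)$ with
$$
 \xi_j\in\OO\quad\text{and}\quad g(\xi_j)=\delta\phi_{\mathbf m}\qquad\text{on }K(\phi_{\mathbf m}).
$$
Different words of the same length have disjoint cores.
\end{lemma}

{\bf Proof: }
Fix a compact neighbourhood in $\Sigma$ of the first $N_0$ iterates of $[s_-,s_+]\times\{0\}$ and, if $Z\notin\EE$, of the first $m_2+N$ iterates of $\OO$. Suppose that the $\xi_j$ stay in it and that $H_2$ stays near $-1$. Then $O(ck)$ collisions take time $O(c\Lambda^{3/2})$, during which $q_3,\dots,q_n$ move by $O(c^2\Lambda)$.

For small $c$ these electrons therefore exert forces $O(\Lambda^{-2})$ on the first two. So $H_2$ changes by $O(k\Lambda^{-2})=O(\Lambda^{-1/2})$ in total, and $|\xi_{j+1}-P\xi_j|\to0$ uniformly as $k\to\infty$. By induction on $j$, both assumptions hold along the orbit segments used below.

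For the empty word, truncate $g(\xi_{N_0})/\delta$. To append the letter $m$ to $\mathbf m$, apply Lemma~\ref{lem:excursion} to $\xi_j,\xi_{j+1},\dots$. By (i) we can refine $\phi_{\mathbf m}$ by $(2\mu_m-y_1-y_2)/(y_2-y_1)$. By (ii) we can refine the result by $g(\xi_{j+m+N})/\delta$. Disjointness follows from (iii).
\hfill$\square$

\subsection{Ejection of the second electron}

On $K(\phi_{\mathbf m})$ let $t'$ be the time of the collision $j(\mathbf m)$. Consider later times at which $L\leq q_2\leq\eta\Lambda$ and $t/\Lambda^{3/2}$ is small, where $\eta>0$ is small. The terms of the energy involving $q_3,\dots,q_n$ are at least $-C/\Lambda$. As in~\eqref{eq:far} we get $e\leq-1/2$ and
\begin{equation}\label{eq:far-n}
 q_1\leq2Z,\qquad \ddot q_2\leq-\frac{Z-1}{2q_2^2},\qquad -\frac C{\Lambda^2}\leq\frac{dh}{dq_2}\leq\frac C{q_2^3}.
\end{equation}
Let $t''$ be the first time after $t'$ at which $\dot q_2=0$ or $q_2=\Lambda^{3/4}$. By strict concavity of $q_2$, it depends continuously on $(s,a)$, and $t''-t'=O(\Lambda^{9/8})$.

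Where $g(\xi_j)=\delta$, the two-electron solution is hyperbolic. So $h$ exceeds a positive constant after a bounded time, and by~\eqref{eq:far-n} we have $h(t'')\geq c_1>0$. Where $g(\xi_j)=-\delta$, the electron turns at a bounded distance, so $h(t'')\leq-c_1$ after decreasing $c_1$.

For large $k$ we can thus refine $\phi_{\mathbf m}$ by $\Lambda h(t'')/C_0$. Call the result $\phi$ and put
$$
 \Psi(s,a)=(C_0\phi(s,a),a).
$$
The set $\Psi^{-1}(\ol\UU)$ lies in $K(\phi_{\mathbf m})$ and in the interior of $D$. On it we have $\Psi=(\Lambda h(t''),a)$.

\begin{lemma}\label{lem:limit}
Consider a sequence with $k\to\infty$, $l/k\to0$ and $\Psi(s,a)\to(\bar e,\bar a)\in\ol\UU$. Let $\bar q$ be the solution of the atom with $n-1$ electrons and charge $Z-1$ starting at $(\bar e,\bar a)$. Then
$$
 \Lambda^{-1}(q_2,\dots,q_n)(\Lambda^{3/2}\tau)\to\bar q(\tau)
$$
uniformly on $[0,1]$, and in $C^1$ near $\tau=1$. The time $t_k$ of the $k$-th event after $t=0$ satisfies $t_k/\Lambda^{3/2}\to1$.
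\end{lemma}

{\bf Proof: }
Since $h(t'')=O(1/\Lambda)$, we have $q_2(t'')=\Lambda^{3/4}$. Moreover $t''=o(\Lambda^{3/2})$. By~\eqref{eq:far-n}, as long as $q_2$ increases from $\Lambda^{3/4}$ towards $\eta\Lambda$,
$$
 \Lambda h=\bar e+O(\eta)+o(1).
$$
For small $\eta$ it therefore reaches $\eta\Lambda$, at the rescaled time $\tau=O(\eta^{3/2})+o(1)$.

Now $\Lambda h$ is the Kepler energy of the rescaled second electron for charge $Z-1$. So the rescaled state at that time tends to the collision state $(\bar e,\bar a)$, if we let first $k\to\infty$ and then $\eta\to0$. From then on $q_1\leq2Z$, by conservation of energy, and the rescaled equations differ by $O(1/\Lambda)$ from those for $\bar q$. Continuous dependence gives the first claim, on an interval slightly larger than $[0,1]$.

For $\tau\geq\tau_0>0$ conservation of energy gives $e\to-1$, and $\Gamma\to0$. So the time between consecutive events tends to $\Lambda^{3/2}/k$.

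Before $t'$ there are $o(k)$ events. Between $t'$ and $\tau_0\Lambda^{3/2}$ we have $-C\leq e\leq-1/2$. Hence the maxima of $q_1$ are at least $Z/C$, and $|\dot q_1|\leq\sqrt{2Z/q_1}$. So this interval contains $O(\tau_0k)$ events. Letting $\tau_0\to0$ proves the second claim.
\hfill$\square$
\medskip

{\bf Proof of Theorem\,A\,(a),(b): }
Put
$$
 F_k(s,a)=\Lambda^{1/2}(\dot q_2,\dots,\dot q_n)(t_k).
$$
By Lemma~\ref{lem:limit} and an argument by contradiction, we can decrease $c$ so that the following holds for $k\geq1/c$ and $l\leq ck$. The map $F_k$ is defined and continuous on $\Psi^{-1}(\ol\UU)$, and there
$$
 |F_k-F\circ\Psi|<\min_{\partial\UU}|F|.
$$
Deform $\phi$ linearly to the affine function of $s$ with the same values on the two faces. Throughout this deformation $\Psi(\partial D)$ misses $\ol\UU$. So by Theorem~\ref{thm:degree},
$$
 \deg\bigl(F_k,\Psi^{-1}(\UU)\bigr)=\deg\bigl(F\circ\Psi,\Psi^{-1}(\UU)\bigr)=\pm\deg(F,\UU)=\pm1.
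$$
Hence $F_k$ has a zero in $K(\phi_{\mathbf m})$. The corresponding solution is in a symmetric state at the times $0$ and $t_k$. It has period $2t_k$ and $k$ collisions per period.

If this period were not minimal, $q_2$ would take all its values on $[0,t_k/2]$. But along a sequence of zeroes as in Lemma~\ref{lem:limit}, the limit $\bar q$ is a symmetric simple orbit, whose innermost electron increases strictly on $[0,1]$. So after decreasing $c$ once more, all these orbits are prime. The empty word now gives (a).

If $Z\notin\EE$, the words of length $l=\lfloor ck\rfloor$ give $2^l$ different symmetric initial states. No two of them are related by scaling, because $H_2=-1$. Each orbit has only two symmetric states, so $\NN(k)\geq2^{l-1}$.
\hfill$\square$

\subsection{Quadratic growth for two electrons}

We intersect $\ell$ with its iterates, following the method of symmetry lines~\cite{devogelaere}.
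\medskip

{\bf Proof of Theorem\,A\,(c): }
The preceding proof, with a large even number $2j$ of collisions, gives points $\xi_a\neq\xi_b$ of $\ell$ which are interchanged by $Q=P^j$. Say $y(\xi_a)>y(\xi_b)$. The map $Q$ preserves orientation, by Step\,3 of Lemma~\ref{lem:rotate}. Hence
$$
 \omega(\xi,\xi')=\arg(Q\xi-Q\xi')-\arg(\xi-\xi')
$$
has a continuous real branch on the connected space of pairs $\xi\neq\xi'$.

By~\eqref{eq:far}, $Q(y,p)=(y+O(1),p+o(1))$ as $y\to\infty$ with $|p|\leq1$. So we can choose the branch such that $\omega(\xi,\xi')\to0$ in this limit, for $\xi'$ on the segment from $\xi_b$ to $\xi_a$. We have
\begin{equation}\label{eq:omega}
 \omega(\xi',\xi)=\omega(\xi,\xi')=\omega(RQ\xi,RQ\xi').
\end{equation}
Indeed, both identities hold modulo $2\pi$, so they hold up to constants. The first constant vanishes by interchanging $\xi$ and $\xi'$, and the second by our normalization.

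On the ray of $\ell$ from $\xi_a$ to infinity put
$$
 \omega_m(\xi)=\sum_{i=0}^{m-1}\omega(Q^i\xi,Q^i\xi_b).
$$
This function tends to $0$ at infinity. At $\xi_a$ it equals $m\,\omega(\xi_a,\xi_b)$, and $\omega(\xi_a,\xi_b)$ is an odd multiple of $\pi$. So for all integers $0<m'<m$ there is $\xi$ on the ray with $|\omega_m(\xi)|=\pi m'$.

Then $Q^m\xi\in\ell$, and hence $Q^{2m}\xi=\xi$. By~\eqref{eq:omega} we have $\omega_{2m}(\xi)=2\omega_m(\xi)$. Therefore $|\omega_i(\xi)|/i\to\pi m'/m$ as $i\to\infty$, and different fractions $m'/m$ give different points $\xi$.

The orbit of $\xi$ has at most $2mj$ collisions and meets $\ell$ at most twice. The number of reduced fractions in $(0,1)$ with denominator at most $k/2j$ grows quadratically in $k$. Together with $\NN(1)\geq1$ this proves (c).
\hfill$\square$

\section{Non-uniqueness of simple orbits}\label{sec:nonunique}

In this section we prove Theorem\,C. After rescaling time, the nuclear force is $-1/q_i^2$ and the repulsion carries the factor $\eps=1/Z$. For $\eps\to0$, frozen planet orbits converging to pieces of one Kepler orbit were studied in~\cite{BCT,BCT2}. We insert additional slow electrons at the points where these pieces meet.

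\subsection{Three electrons released from rest}

Consider $m\leq3$ unit charges on a line, without nucleus. They are released from rest at positions $b_1<\dots<b_m$ with sum zero.

\begin{lemma}\label{lem:explosion}
There is $\theta_0\in(0,1)$ with the following property. Let $v_1<\dots<v_m$ have sum zero, with $|v_2|<\theta_0v_3$ if $m=3$. Then there are positions $b(v)$, continuous in $v$, for which the velocities converge to $v$ as $t\to\infty$, locally uniformly in $v$.
\end{lemma}

{\bf Proof: }
The case $m=1$ is trivial, and for $m=2$ we take $b_2=1/(2v_2^2)$. Let $m=3$. The solution from $b^0=(-1,0,1)$ is $(-r,0,r)$, with $\ddot r=\frac54r^{-2}$.

At a large time its distances are large and its velocities are distinct. For $b$ near $b^0$ the remaining impulse is then too small to change this, so all distances grow linearly, uniformly in $b$. The forces are $O(t^{-2})$, and the coefficients of the linearized equations are $O(t^{-3})$. Hence the velocities converge in $C^1$ to a function $v(b)$.

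Since $v(\lambda b)=\lambda^{-1/2}v(b)$, it suffices to show that $Dv(b^0)$ is invertible. It maps $b^0$ to a nonzero multiple of $b^0$. A variation $\eta(t)(1,-2,1)$ satisfies $\ddot\eta=-6\eta/r^3$, with $\eta(0)=1$ and $\dot\eta(0)=0$. Substituting $u=\sqrt{1-1/r}$ and $\eta=r\varphi(u)$ gives
$$
 (1-u^2)\varphi''+\tfrac{58}5\varphi=0,\qquad \varphi(0)=1,\quad\varphi'(0)=0.
$$
So $\varphi={}_2F_1(\alpha_+,\alpha_-;\frac12;u^2)$ with $\alpha_\pm=\frac14\bigl(-1\pm\sqrt{237/5}\bigr)$. These numbers are irrational, and Gauss's formula gives
$$
 \varphi(1)=\frac{\Gamma(\frac12)}{\Gamma(\frac12-\alpha_+)\,\Gamma(\frac12-\alpha_-)}\neq0.
$$
Thus $\lim\dot\eta=\varphi(1)\lim\dot r\neq0$.
\hfill$\square$

\subsection{Limit configurations}

For $H>0$ let $u(H)$ be the upward speed with which a solution of $\ddot q=-1/q^2$ must leave height $H$ in order to reach its maximum at time $1$. This function is continuous, and $0<u(H)\leq H^{-2}$.

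Fix an integer $J>2/\theta_0$. Choose $N\geq2J-1$ and a set $\mathcal J\subset\{J,\dots,N+1-J\}$. There is a continuous function $\gamma$ on $[0,N+1]$ which solves $\ddot\gamma=-1/\gamma^2$ away from $\mathcal J$ and satisfies
$$
 \gamma(0)=0,\qquad\dot\gamma(N+1)=0,\qquad \dot\gamma(j-)=\dot\gamma(j+)+u(\gamma(j))\quad(j\in\mathcal J).
$$
To find it, solve backwards from rest at height $H$ at time $N+1$. The time needed to reach $0$ is continuous in $H$, and it tends to $0$ and $\infty$ together with $H$.

The function $\gamma$ is concave and increasing, so $\gamma(t)\leq t\gamma(j)/j$ for $t\geq j$. For $j\in\mathcal J$ this gives
\begin{equation}\label{eq:slow}
 \dot\gamma(j+)\geq\int_j^{N+1}\frac{dt}{\gamma^2}\geq\frac{j(N+1-j)}{(N+1)\gamma(j)^2}\geq\frac J2\,u(\gamma(j)).
\end{equation}
We now define $n=N+1+|\mathcal J|$ Kepler motions on the time interval $[0,1]$.
\begin{itemize}
\item For $j=1,\dots,N+1$, one electron runs through $\gamma|_{[j-1,j]}$, forwards if $j$ is odd and backwards if $j$ is even. So two electrons meet at height $\gamma(j)$ at time $j\bmod2$, for $1\leq j\leq N$.
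\item For $j\in\mathcal J$, one more electron leaves this meeting point upwards with speed $u(\gamma(j))$. It comes to rest at the other end of $[0,1]$.
\end{itemize}
The additional electron stays above $\gamma(j)$. It also stays below the faster electron leaving upwards, since their distance is convex and initially increasing. Hence the $n$ motions are disjoint on $(0,1)$.

At each of the times $0$ and $1$ the electrons form clusters of one, two or three, apart from the electron at the nucleus at time $0$. In each cluster the velocities, in the time direction pointing into $[0,1]$, have sum zero. By~\eqref{eq:slow} they satisfy the hypothesis of Lemma~\ref{lem:explosion}.

\subsection{Proof of Theorem\,C}

We vary the height $H$ and the velocities $v$ of each cluster, keeping their sum zero, as well as the Kepler energy of the electron at the nucleus. These are $2n$ parameters. Let $\mathcal M_0\in\R^{2n}$ be the difference of the two states at time $1/2$ obtained by following the Kepler flow from both ends. Our configuration is a zero of $\mathcal M_0$.

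This zero is nondegenerate. An element in the kernel of $D\mathcal M_0$ gives solutions of $\ddot\eta_i=2\eta_i/q_i^3$ on $[0,1]$. In each cluster the $\eta_i$ agree and the $\dot\eta_i$ have sum zero. At the nucleus $\eta_1=O(t^{4/3})$ and $\dot\eta_1=O(t^{1/3})$. Hence
$$
 \sum_i\int_0^1\Bigl(\dot\eta_i^2+\frac{2\eta_i^2}{q_i^3}\Bigr)dt=\sum_i\bigl[\eta_i\dot\eta_i\bigr]_0^1=0,
$$
and all $\eta_i$ vanish.

For $\eps>0$ define $\mathcal M_\eps$ in the same way with the true flow. Now each cluster starts from rest at the positions $H+\eps b(v)$, so the states at both ends are symmetric. We claim that $\mathcal M_\eps\to\mathcal M_0$ uniformly near the zero.

Rescale length and time near a cluster by $\eps$. The equations become those of Lemma~\ref{lem:explosion}, up to $O(\eps)$. So for a large fixed $T$ and small $\eps$, the velocities at time $\eps T$ are close to $v$, and the distances are at least $c\eps T$. Here $t$ is measured from the end in question. While the distances stay above $ct$, the further impulse due to repulsion is at most
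$$
 C\int_{\eps T}^\infty\frac{\eps\,dt}{t^2}=\frac CT.
$$
The solution therefore stays close to the Kepler motions, which in turn preserves the bound on the distances. This proves the claim.

By stability of the degree, $\mathcal M_\eps$ has zeroes converging to the given one. They are symmetric simple orbits of period $2$. Different pairs $(N,\mathcal J)$ have different patterns of clusters, so they give different orbits for small $\eps$. Orbits of the same period remain different after scaling to a common energy.

Give each index in $\{J,\dots,N+1-J\}$ weight $2$ if it lies in $\mathcal J$, and weight $1$ otherwise. For fixed $n\geq2J$, the pairs $(N,\mathcal J)$ then correspond to the ways of writing $n+1-2J$ as an ordered sum of ones and twos. This Fibonacci number is at least $\bigl(\frac{1+\sqrt5}2\bigr)^{n-2J}$. So Theorem\,C holds with $n_0=2J$.
\hfill$\square$

\appendix

\section{Analyticity of the parabolic curve}\label{app:parabolic}

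In this appendix we prove Lemma~\ref{lem:psi}. For each $y>2L$ the point $(y,0)$ is returning, and $(y,p)$ is hyperbolic for large $p$. Both conditions are open, so there is a parabolic point in between. It remains to prove uniqueness and analyticity.

Write $(z,w)=\rho(\sin\theta,\sqrt2\cos\theta)$, so that $x=\rho^2\sin^2\theta$. By~\eqref{eq:LC} and~\eqref{eq:energy},
$$
 \rho^2\Bigl(1+\bigl(h+\tfrac x{yr}\bigr)\sin^2\theta\Bigr)=Z,\qquad
 T:=\frac{dt}{d\theta}=\frac{\sqrt2\,\rho^2x}{Z+x^2/r^2}.
$$
Thus $\rho^2$ and $T$ are periodic in $\theta$ and holomorphic in $(h,1/y,Z)$ near $(0,0,Z_0)$, for any $Z_0>1$. At $h=1/y=0$ we have $T=\sqrt2Z\sin^2\theta$. The function $T_1=y^3(r^{-2}-y^{-2})T$ is holomorphic as well. For $v=y^{3/2}$ we get
$$
 \frac{dv}{d\theta}=\tfrac32VT,\qquad \frac{dh}{d\theta}=v^{-7/3}VT_1,\qquad V=\sqrt{2(Z-1)+2hv^{2/3}}.
$$
A parabolic solution is a fixed point of the map
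$$
 (v,h)\mapsto\Bigl(v(0)+\int_0^\theta\tfrac32VT,\ -\int_\theta^\infty v^{-7/3}VT_1\Bigr),
$$
where we regard $v(0)$ as a parameter.

Fix a large $v_0$ and put $\lambda(\theta)=v_0+\frac32Z_0\sqrt{Z_0-1}\,\theta$. Write $v=\lambda(1+\alpha)$ and $h=\beta/\lambda$. Let $(\alpha,\beta)$ range over the open ball of radius $1/2$ in the space of bounded continuous maps $[0,\infty)\to\mathbb C^2$. There $hv^{2/3}=O(v_0^{-1/3})$. So the map is holomorphic in $(\alpha,\beta,v(0),Z)$, and its image has norm
$$
 O\bigl(v_0^{-1/3}+|Z-Z_0|+|v(0)/v_0-1|\bigr).
$$
We make this smaller than $1/8$. By Cauchy's estimate the map is then a contraction of the closed ball of radius $1/4$. It has a unique fixed point, which is holomorphic in $(v(0),Z)$ and real for real parameters.

By~\eqref{eq:far}, every parabolic solution has $h=O(y^{-2})$. Integrating the equation for $v$ shows that it lies in the ball, so it is this fixed point. Hence $\psi=\sqrt{2h(0)+2(Z-1)/y}$ is unique and analytic.
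\hfill$\square$

\section{Splitting for large nuclear charge}\label{app:large}

In this appendix we show that $W\neq RW$ for large $Z$. We construct a solution of negative energy which is parabolic in the past and hyperbolic in the future. After rescaling time the equations are
$$
 \ddot x=-x^{-2}-\eps r^{-2},\qquad\ddot y=-y^{-2}+\eps r^{-2},\qquad\eps=1/Z.
$$
Put $e_x=\frac12\dot x^2-1/x$, $e_y=\frac12\dot y^2-1/y$ and $u=\frac12(\dot x+\dot y)$. Then
$$
 E=e_x+e_y+\eps/r,\qquad \dot e_y=\eps\dot y/r^2,\qquad \Delta:=e_y-e_x=u\dot r+\frac r{xy}.
$$
Since $\dot\Delta=2\eps u/r^2$, the quantity $\mathcal I=\Delta^2+4\eps u^2/r$ satisfies
\begin{equation}\label{eq:I}
 \dot{\mathcal I}=\frac{4\eps u}r\Bigl(\frac1{xy}-\frac1{x^2}-\frac1{y^2}\Bigr).
\end{equation}

{\bf The limit motion. }
Let $\alpha$ and $\beta$ be the regularized Kepler solutions with $\alpha(0)=\beta(0)=1$, $\dot\alpha(0)=0$ and $\dot\beta(0)=-\sqrt2$. Their energies are $-1$ and $0$. At a crossing $|\dot\beta|>|\dot\alpha|$, so there is at most one crossing on each of the two monotone legs of $\beta$.

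The first crossing is at $t=0$. After its collision, $\beta$ passes the height $1/2$ at time $\frac{\sqrt2}3+\frac16<0.7$. The solution $\alpha$ first reaches this height at time $\frac{\pi+2}{4\sqrt2}>0.9$. So the second crossing is at a height $H\in(\frac12,1)$, with $\dot\alpha<0<\dot\beta$.

Let $v=|\dot\beta-\dot\alpha|$ at a crossing. The product of height and $v$ equals $\sqrt2$ at the first crossing. At the second it equals
\begin{equation}\label{eq:Hv}
 Hv=\sqrt{2H}+\sqrt{2H(1-H)}>\sqrt2\,H+\sqrt2\,(1-H)=\sqrt2.
\end{equation}
The energies differ by $1$, so $u=-1/v$ at the first crossing and $u=1/v$ at the second.
\smallskip

{\bf A solution which is parabolic in the past. }
At the time $t_0<0$ with $\beta(t_0)=3$, take the state of $(\alpha,\beta)$ and change $\dot y$ so that $e_y\in[-2\eps,0]$. Follow the solution backwards as long as $y$ increases. Then $e_x=-1+O(\eps)$ and $x\leq2$, and $e_y$ increases by at most $\eps\int_3^\infty(y-2)^{-2}dy=\eps$.

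So the outer electron turns around for $e_y(t_0)=-2\eps$ and escapes hyperbolically for $e_y(t_0)=0$. Both conditions are open. Hence some intermediate value gives a solution which is parabolic in the past. It has $E=-1+O(\eps)$ and $\Delta(t_0)=1+O(\eps)$.
\smallskip

{\bf Passing a crossing. }
Consider a small fixed time interval around a crossing. There $\dot u$ is bounded and
$$
 \ddot r=\frac{2\eps}{r^2}+\frac{x+y}{x^2y^2}\,r.
$$
Let $r_0$ be the minimum of the convex function $r$, and put $v_\eps^2=4\eps/r_0$. Multiplying by $\dot r$ and integrating gives, on both sides of the minimum,
$$
 \dot r^2=v_\eps^2\Bigl(1-\frac{r_0}r\Bigr)\bigl(1+O(r^2)\bigr).
$$
Comparison with the incoming motion shows that $v_\eps\to v$. So the relative velocity is reversed, and the solution converges to $(\min(\alpha,\beta),\max(\alpha,\beta))$ beyond the crossing as well. The same formula yields
$$
 \int\frac{dt}r=\Bigl(\frac2v+o(1)\Bigr)\log\frac1\eps,
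$$
and all but $O(1)$ of this integral comes from any fixed neighbourhood of the crossing time. By~\eqref{eq:I}, a crossing at height $H$ changes $\mathcal I$ by
$$
 \Bigl(-\frac{8u}{H^2v}+o(1)\Bigr)\,\eps\log\frac1\eps.
$$

{\bf Conclusion. }
At the ends of the two intervals $\mathcal I=\Delta^2+O(\eps)$. Outside them $e_y$ and $\Delta=2e_y-E+\eps/r$ change by $O(\eps)$ in bounded time. So at a fixed time after the second crossing we have $\dot y>0$, $\Delta\to1$ and
$$
 \Delta^2=1+\Bigl(4-\frac8{(Hv)^2}+o(1)\Bigr)\,\eps\log\frac1\eps,
$$
with $H$ and $v$ taken at the second crossing. By~\eqref{eq:Hv} the coefficient is positive. Hence $e_y=\frac12(\Delta-1)+O(\eps)>0$ for small $\eps$, and the solution escapes hyperbolically. After scaling to $E=-1$, its collisions lie in $RW\setminus W$.
\hfill$\square$

\end{document}
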